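\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Rey}{\operatorname{Rey}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{conj}[dfn]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\begin{document}

\title{Moduli spaces of curves of arbitrary genus on Artin--Mumford double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general Artin--Mumford double solid and let $B$ be any smooth projective curve of genus $g$. We list all irreducible components of the space of morphisms $B\to X$ of degree $d\ge 5g+7$. Exactly two of them are Manin components. Except for the number of Manin components, the description holds for $d\ge 3g+2$, a bound which is optimal up to an additive constant of at most three.
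\end{abstract}

\keywords{Curves on Fano threefolds, moduli spaces, Brauer groups, Geometric Manin's Conjecture}
\subjclass[2020]{14H10, 14J45, 14M20}
\maketitle

\section{Introduction}

We work over $\mathbb{C}$. An \emph{Artin--Mumford double solid} is a double cover $\pi\colon X\to\PP^3$ whose branch locus is a quartic symmetroid. It is a Fano threefold with ten nodes, and $-K_X=2H$ for $H=\pi^*\cO(1)$. Its desingularization has Brauer group $\mathbb{Z}/2\mathbb{Z}$, which Artin and Mumford used to show that it is not stably rational \cite{AM}.

Okamura \cite{Oka} showed how this group appears in the spaces of rational curves. For general $X$, the surface $F$ of lines on $X$ has two components $F^+$ and $F^-$, both birational to an Enriques surface. For $d\ge2$, the space $\Mor(\PP^1,X,d)$ has four components. Two consist of covers of lines, and the general members of the other two are very free.

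We extend this theorem from $\PP^1$ to an arbitrary smooth projective curve $B$ of genus $g$. The expected dimension of $\Mor(B,X,d)$ is
\[
e(d)=2d+3-3g.
\]
In positive genus there can be further components, which depend on $B$. We say that $f\colon B\to X$ is \emph{ruled by} a morphism $\gamma\colon B\to F$ if $f(b)$ lies on the line $\gamma(b)$ for every $b$. A family is \emph{ruled} if its general member is ruled by some $\gamma$. Let $\Gamma$ be an irreducible component of $\Mor(B,F)$, and let $\delta(\Gamma)$ be the Pl\"ucker degree of the family of lines $\pi(\gamma(b))\subset\PP^3$ for $\gamma\in\Gamma$. We call $\Gamma$ \emph{admissible} if
\[
\delta(\Gamma)\le 2g-2+\dim\Gamma .
\]
Let $N_d(\Gamma)\subset\Mor(B,X,d)$ be the closure of the set of morphisms ruled by members of $\Gamma$. The two families of constant maps to $F^\pm$ are admissible, and they give the covers of lines. There are only finitely many admissible components.

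\begin{thm}[= Theorems \ref{thm:nonruled}, \ref{thm:ruled} and \ref{thm:two}]\label{thm:main}
Let $X$ be a general Artin--Mumford double solid, let $B$ be any smooth projective curve of genus $g$, and let $d\ge 3g+2$.
\begin{enumerate}[(1)]
\item The assignment $\Gamma\mapsto N_d(\Gamma)$ is a bijection from the admissible components of $\Mor(B,F)$ to the ruled components of $\Mor(B,X,d)$. Moreover,
\[
\dim N_d(\Gamma)=2d+1-g-\delta(\Gamma)+\dim\Gamma .
\]
\item Every other component has dimension $e(d)$, and its general member is a very free embedding.
\item If $d\ge5g+7$, there are exactly two non-ruled components $R_d^+$ and $R_d^-$.
\end{enumerate}
\end{thm}

The generality assumption on $X$ is the one in \cite{Oka}, and it does not depend on $B$. The bound $3g+2$ is sharp for $g=1$. For every $g\ge2$, statement (2) fails for hyperelliptic curves in degree $3g-1$ or $3g-2$ (Remark \ref{rem:sharp}). For $g\ge1$, we do not know whether (3) holds in the range $3g+2\le d\le5g+6$.

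Irreducibility theorems of this kind are usually proved by breaking curves down to a base case of small degree, as in \cite{HRS}, \cite{LT} and \cite{Oka}. In arbitrary genus no such base case is available, so we argue downwards from large degree. Write $M*\zeta$ for the component obtained from a non-ruled component $M$ by attaching a free line of $F^\zeta$ and smoothing. The geometry of the Reye congruence shows that any two non-ruled components become equal after enough lines are attached. The following result allows us to remove those lines again.

\begin{thm}[see Theorems \ref{thm:cancel} and \ref{thm:two}]\label{thm:introcancel}
Let $M_1,M_2$ be non-ruled components of degree at least $5g+7$. If $M_1*\zeta=M_2*\zeta$, then $M_1=M_2$.
\end{thm}

The proof constructs a complete surface of stable maps on which all degenerations can be described, and uses the connectedness of a nef and big divisor on it. The idea of deducing connectedness from the positivity of Picard bundles is due to Fulton and Lazarsfeld \cite{FL}.

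\begin{cor}[= Corollaries \ref{cor:four} and \ref{cor:GMC}]
Let $d\ge5g+7$. For every $B$, the space $\Mor(B,X,d)$ has exactly two Manin components, as Geometric Manin's Conjecture predicts. If $g\le1$, or if $B$ is general, it has exactly four components in all.
\end{cor}

In positive genus, the closest earlier results are those of Feng \cite{Feng} on smooth cubic threefolds and of Feng and Okamura \cite{FO} on smooth del Pezzo threefolds of degrees $4$ and $5$. They classify the components in genus one. In arbitrary genus, Lehmann, Riedl and Tanimoto \cite{LRT} proved that non-free sections of large degree of a Fano fibration are accounted for by the Fujita invariant. Theorem \ref{thm:main}(2) is an explicit form of this principle for $X$. Jovinelly, Lehmann and Riedl \cite{JLR} proved that spaces of curves of large degree on general Fano hypersurfaces of index at least three have the expected dimension.

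\subsection*{Outline}
Section \ref{sec:prelim} recalls Geometric Manin's Conjecture and bounds the degree of a family of curves in terms of the number of points through which it passes. Section \ref{sec:AM} treats the geometry of $X$, its surfaces and its covers. In Section \ref{sec:curves} we prove parts (2), (1) and (3) of Theorem \ref{thm:main}, in that order.

\section{Preliminaries}\label{sec:prelim}

Fix a smooth connected projective curve $B$ of genus $g$. A \emph{family} of morphisms or of sections is an irreducible locally closed subvariety of the corresponding moduli space. A \emph{component} is an irreducible component. In proofs, a general choice may avoid countably many proper closed subsets.

\begin{dfn}
A morphism $f$ from $B$ to the smooth locus of a variety $V$ is \emph{free} (resp.\ \emph{very free}) if $H^1(f^*T_V(-D))=0$ for every effective divisor $D$ of degree one (resp.\ two).
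\end{dfn}

We use the deformation theory of \cite[Chapter II]{Kol}. In particular, every component of $\Mor(B,X,d)$ with $d>0$ has dimension at least $e(d)$, because $X$ has isolated hypersurface singularities. A general deformation of a very free map to a threefold is an embedding.

By a \emph{stable map from $B$} to $V$ we mean a genus $g$ stable map to $B\times V$ of degree one over $B$. It consists of a morphism $f_0\colon B\to V$, the \emph{handle}, and trees of rational curves over finitely many points of $B$, the \emph{tails}. Suppose that it lies in the smooth locus and that the pullback of $T_V$ has $H^1=0$. Then it is a smooth point of the moduli stack, and its nodes can be smoothed independently.

\begin{lem}\label{lem:tail}
Suppose that morphisms $f_t\colon B\to V$ missing an effective Cartier divisor $E$ converge to a stable map whose handle $f_0$ is not contained in $E$. Then the (possibly empty) tail over $b\in B$ has $E$-degree $-\operatorname{mult}_b f_0^*E$.
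\end{lem}
\begin{proof}
The pullback of $E$ to the total space of the degeneration is supported on the tails. Its part over $b$ is a Cartier divisor of degree zero on the general fiber, and hence on the special fiber.
\end{proof}

\subsection{Geometric Manin's Conjecture}
A morphism of projective varieties is \emph{thin} if it is generically finite onto its image and is not birational onto the target. For a thin morphism $\mu\colon Y\to X$, let $a(Y)$ be the least $t$ for which $K_Y-t\mu^*K_X$ is pseudo-effective on a resolution of $Y$. The \emph{breaking} morphisms are certain thin morphisms with $a(Y)\ge1$; see \cite[Definition 2.9]{Oka} and \cite[Section 4]{LRT}. Their precise definition varies slightly in the literature. We use only that they are thin, and that they include the dominant thin morphisms with $a(Y)=1$ and $\kappa(K_Y-\mu^*K_X)>0$.

A component of $\Mor(B,X)$ is \emph{accumulating} if its general member lifts along a thin $B$-morphism $\cY\to B\times X$ whose generic fiber is breaking. Otherwise it is a \emph{Manin component}. For our threefolds, the conjecture of \cite{LT}, \cite{LRT} takes the following form.

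\begin{conj}
For $d\gg0$, the number of Manin components of $\Mor(B,X,d)$ is $|\mathrm{Br}_{\mathrm{nr}}(\mathbb{C}(X)/\mathbb{C})|=2$.
\end{conj}

\subsection{The type of a family}
Let $\cT$ be a vector bundle on $B$, let $V\subset H^0(\cT)$, and let $b_1,b_2,\dots$ be general points. Let $r_j$ be the rank of the subsheaf generated by $V(-b_1-\dots-b_{j-1})$. Then $r_1\ge r_2\ge\cdots$, and evaluation at $b_1,\dots,b_j$ has rank $r_1+\dots+r_j$. We call $r_1$ the \emph{rank} of $V$. The \emph{type} of $V$ is the sequence
\[
n_i=\#\{j\mid r_j\ge i\}.
\]
Thus $n_1\ge n_2\ge\cdots$ and $\dim V=\sum n_i$.

For a family $Z$ of sections of $\cY\to B$, define rank and type by requiring that the image of evaluation at $b_1,\dots,b_j$ have dimension $r_1+\dots+r_j$. If $\cY$ is smooth, generic smoothness shows that these are the rank and type of $T_\sigma Z\subset H^0(\sigma^*T_{\cY/B})$ for general $\sigma$. We identify morphisms with their graphs. A family of maps to $X$ has $n_3\ge j$ exactly when evaluation at $j$ general points dominates $X^j$. We then say that it \emph{passes through $j$ general points}.

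For $n\ge1$, put
\[
c(n)=n-1+\min(n-1,g).
\]
By Riemann--Roch and Clifford's theorem, a line bundle with $n$ independent sections has degree at least $c(n)$.

\begin{lem}\label{lem:cliff}
Suppose that $V$ generically generates a bundle $\cT$ of rank $r$. Then $\deg\cT\ge\sum_{i\le r}c(n_i)$. If $n_r\ge g+2$, then $H^1(\cT(-D))=0$ whenever $\deg D\le2$.
\end{lem}
\begin{proof}
Let $\cT^+$ be the part of the Harder--Narasimhan filtration with slopes greater than $2g$, and let $s$ be its rank. The slopes of $\cT^-=\cT/\cT^+$ lie in $[0,2g]$. Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN} and Riemann--Roch give $h^0(\cT^-)\le\frac12\deg\cT^-+r-s$.

The image $V^-$ of $V$ in $H^0(\cT^-)$ has successive ranks at least $r_j-s$, so $\dim V^-\ge\sum_{i>s}n_i$. Since $H^1(\cT^+)=0$, we obtain
\begin{align*}
\deg\cT&\ge\dim V-\dim V^-+s(g-1)+2\dim V^--2(r-s)\\
&\ge\sum_{i\le s}(n_i-1+g)+\sum_{s<i\le r}2(n_i-1).
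\end{align*}
This proves the first assertion. Every quotient line bundle of $\cT$ has at least $n_r$ independent sections. If $n_r\ge g+2$, its degree is at least $2g+1$, and Serre duality gives the second assertion.
\end{proof}

\begin{lem}\label{lem:wp}
Let $Z\subset\Mor(B,X,d)$ be a family of rank $r\ge1$. Let $\cY\to B$ be a resolution of the variety swept out by the graphs, with general fiber $Y$. If $K_Y+aH$ is pseudo-effective for a rational number $a\ge0$, then $\sum_{i\le r}c(n_i)\le ad$.
\end{lem}
\begin{proof}
The fibers of $\cY\to B$ are connected, since there is a section. Choose a smooth divisor $\Delta\sim_{\mathbb Q}aH$ with coefficients in $[0,1)$. By weak positivity \cite[Theorem 3.4]{CP}, pseudo-effectivity of $K_{\cY}+\Delta$ on the general fiber implies that of $K_{\cY/B}+\Delta$. The sections $\sigma\in Z$ cover $\cY$, so $-K_{\cY/B}\cdot\sigma\le ad$. Now apply Lemma \ref{lem:cliff}.
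\end{proof}

\begin{lem}\label{lem:gap}
Let $Z\subset\Mor(B,X,d)$ be a family with $n_s\ge n_{s+1}+2$. There is a dominant rational map $Z\dashrightarrow\Theta$ whose general fiber is a family of rank $s$ and type $(n_1,\dots,n_s)$.
\end{lem}
\begin{proof}
Put $j=n_{s+1}$, so that $r_{j+1}=r_{j+2}=s$. We may assume $j\ge1$. For general $f$, let $\cY(f;b_1,\dots,b_i)\subset B\times X$ be swept out by the component through $f$ of the fiber of evaluation at $b_1,\dots,b_i$. For $i=j$ and $i=j+1$ it is irreducible of dimension $s+1$. Hence
\[
\cY(f;b_1,\dots,b_j)=\cY(f;b_1,\dots,b_{j+1})=\cY(f;b_2,\dots,b_{j+1}).
\]
By symmetry, this variety depends only on $f$; call it $\cY(f)$.

Take the Stein factorization of $f\mapsto\cY(f)$. Its fiber $Z'$ through $f$ has rank $s$. Near $f$, it has the same fiber of evaluation at $b_1,\dots,b_j$ as $Z$. Thus the successive ranks of $Z'$ are $s$ for $i\le j$ and $r_i$ for $i>j$.
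\end{proof}

\begin{lem}\label{lem:sections}
Let $S\to B$ be a $\PP^1$-bundle, and let $-\tau$ be the least self-intersection of a section. If $s\ge\max(2g+1,\tau)$ and $s\equiv\tau\pmod2$, then $S$ has sections of self-intersection $s$. They form a smooth scheme of pure dimension $s+1-g$, and a general one avoids any given finite set.
\end{lem}
\begin{proof}
The normal bundle of such a section is nonspecial and globally generated, so only existence needs proof. Write $S$ as the bundle of lines in $\mathcal E$, where
\[
0\to\cA\to\mathcal E\to\cB\to0,\qquad \deg\cA-\deg\cB=\tau .
\]
Put $t=(s-\tau)/2$, and consider the Quot scheme of invertible subsheaves of $\mathcal E$ of degree $\deg\cB-t$. It is nonempty, and its components have dimension at least $s+1-g$.

If $\tau\le0$, choose any component. If $\tau>0$, then $h^1(\cA\otimes\cB^{-1})\le\max(0,g-\tau/2)\le t$. Hence $\cB(-D)$ lifts to $\mathcal E$ for a general effective divisor $D$ of degree $t$, and we choose a component containing this lift.

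In both cases, the general member saturates to a section of self-intersection $s-2i\ge0$, where $i$ is the length of the torsion of the quotient. The dimension of the component is therefore at most
\[
i+\max(s-2i+1-g,\ s/2-i+1).
\]
As $s>2g$, this forces $i=0$.
\end{proof}

\section{Artin--Mumford double solids}\label{sec:AM}

\subsection{Construction and the sign of a curve}
Let $W\cong\PP^3$ be an excellent web of quadric surfaces, as in \cite[Construction 3.1 and Section 4.1]{Oka}. A general web is excellent. The singular quadrics form a quartic $\mathcal D\subset W$ which has ten nodes and contains no line. From now on, $\pi\colon X\to W$ is the double cover branched along $\mathcal D$. Let $X^\circ$ be its smooth locus. Let $\tilde X\to X$ be the blow-up of the nodes, with exceptional divisor $E$. Then $-K_{\tilde X}=2H-E$, and each component of $E$ is $\PP^1\times\PP^1$ with normal bundle $\cO(-1,-1)$.

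Let $G$ be the Grassmannian of lines in the ambient space of the quadrics, with Pl\"ucker class $h$. Put
\[
\Sigma=\{(\lambda,Q)\in G\times W\mid\lambda\subset Q\}.
\]
The points of $X$ are the rulings of the quadrics of $W$. This gives a morphism $\psi\colon\Sigma\to X$, which is a smooth $\PP^1$-fibration over $X^\circ$ \cite[Section 6.3]{Bea}. The projection $\rho\colon\Sigma\to G$ is an isomorphism away from the \emph{Reye congruence} $\Rey(W)$. This is the Enriques surface of lines contained in a pencil of $W$, and the fibers over it are these pencils (see also \cite{HT}). Adjunction gives $K_\Sigma=-h-H$, so
\begin{equation}\label{eq:adj}
-K_{\Sigma/X}=h-H,\qquad K_{\Sigma/G}=3h-H .
\end{equation}

We need the following results of Okamura.

\begin{thm}[{\cite[Lemmas 3.4 and 4.7, Corollary 3.7, Theorem 4.3, and Theorem 4.9 with its proof]{Oka}}]\label{thm:oka}
\leavevmode
\begin{enumerate}[(1)]
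\item $X$ is factorial and $\operatorname{Pic}X=\mathbb{Z}H$.
\item The surface $F$ of lines has two components $F^\pm$, exchanged by the covering involution. Each is birational to $\Rey(W)$, and its lines cover $X$. The lines of $F^+$ are the images of the fibers of $\rho$ over $\Rey(W)$. The lines through nodes form a curve.
\item There is a component $\mathcal C$ of $\overline M_{0,0}(X,2)$ whose general member is an embedded very free conic. It contains a union of two free lines of $F^+$ and a union of two free lines of $F^-$.
\end{enumerate}
\end{thm}

It follows that the non-free lines form a set of dimension at most one, and that all lines through a general point are free. A free line has trivial normal bundle, so only finitely many free lines pass through any given point.

For a stable map $f$ to $X^\circ$, choose a lift $\hat f$ of its normalization to $\Sigma$, and set
\[
\sgn(f)=(-1)^{h\cdot\hat f}.
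\]
By \eqref{eq:adj}, the parity of $(h-H)\cdot\hat f$ is the topological degree of the $\mathrm{PGL}_2$-bundle $f^*\Sigma$. Thus the sign is independent of the lift and invariant under deformations in $X^\circ$. It is multiplicative over the components of the domain.

Free lines of $F^\pm$ have sign $\pm$ (compare \cite{Kol2}). This is clear for $F^+$. Let $Q_t$ be a general pencil containing a Reye line $\lambda$, and choose a plane containing $\lambda$. The residual lines cut out by the $Q_t$ form a pencil in that plane and belong to the opposite rulings. They give a lift of $h$-degree one of the conjugate line.

\subsection{Surfaces and covers}
The next lemma applies standard adjunction theory; compare \cite{Hor} and \cite[Section 2]{FO}.

\begin{lem}\label{lem:surf}
Let $Y$ be the minimal resolution of the normalization of an irreducible surface in $X$. Then one of the following holds.
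\begin{enumerate}[(a)]
\item $K_Y+H$ is nef.
\item $(Y,H)\cong(\PP^2,\cO(2))$.
\item $Y$ is a $\PP^1$-bundle whose fibers are lines, $H^2\ge4$, and $K_Y+2H$ is nef. Exactly one line of $Y$ passes through a general point.
\end{enumerate}
The surfaces of type \textup{(b)} do not contain a very general point of $X$.
\end{lem}
\begin{proof}
There is no $(-1)$-curve of $H$-degree zero. If $K_Y+H$ is not nef, the cone theorem therefore shows that $Y$ is a $\PP^1$-bundle with linear fibers, or is $\PP^2$ with $H=\cO(1)$ or $\cO(2)$. By factoriality $H^2$ is even, which excludes $\cO(1)$.

If $H^2=2$, the surface is the preimage of a plane. The corresponding plane section of $\mathcal D$ contains no line, and factoriality shows that it is not a double conic. It is thus reduced, with no point of multiplicity four, so only finitely many lines have even contact with it everywhere. Hence a surface covered by lines has $H^2\ge4$.

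In the bundle case, $K_Y+2H$ is numerically $2q(Y)-2+H^2$ times a fiber $\mathfrak f$. A second covering family of lines $C$ would give $(C+\mathfrak f)^2\ge2$ and $H\cdot(C+\mathfrak f)=2$. This contradicts the Hodge index theorem.

Suppose that the last assertion fails. Then there are a smooth curve $\Delta$ and a dominant map $\Phi\colon\PP^2\times\Delta\to X$ whose members $\Phi_t$ are of type (b). Its ramification divisor restricts to a line in the general $\PP^2$. Fix a countable set of curves in $X$, and take $t$ very general. Any curve that $\Phi_t$ maps onto a member of this set lies in a divisor contracted by $\Phi$, so it must be the ramification line. We shall contradict this.

The image of $\pi\Phi_t$ is not a plane, since $\pi\Phi_t$ has degree at most two. So $\pi\Phi_t$ is the projection of the Veronese surface from a line $\Lambda$ of symmetric $3\times3$ matrices, none of rank one. Write $X=\{y^2=\varphi\}$.

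Suppose first that all members of $\Lambda$ are singular. Then $\Lambda=\langle uw,vw\rangle$ in suitable coordinates, and $\pi\Phi_t=(u^2:uv:v^2:w^2)$. Since $\Phi_t$ is birational onto its image, $\Phi_t^*y$ is odd in $w$:
\[
\Phi_t^*y=w\bigl(a_3(u,v)+w^2a_1(u,v)\bigr).
\]
Every component of this quartic curve maps to a rational curve in the ramification surface of $\pi$. That surface is a nodal K3 surface, so it has only countably many rational curves. But the quartic curve is not supported on a single line, a contradiction.

Otherwise, $\pi\Phi_t$ is an embedding outside at most three lines $C_i$, one for each singular member of $\Lambda$. It maps $C_i$ two-to-one onto a line $\lambda_i$, along which the image quartic $\{\varphi_0=0\}$ is singular. The image of $\Phi_t$ belongs to $|2H|$ and has an equation $y=q$, with $q$ a quadric. After scaling, $\varphi=q^2+\varphi_0$.

Every zero of $q$ on $\lambda_i$ is a singular point of $\mathcal D$, hence a node. Nondegeneracy of the Hessian of $\varphi$ shows that the zero is simple and that the Hessian of $\varphi_0$ has rank two there. Thus $\lambda_i$ joins two nodes, and $\{\varphi_0=0\}$ generically has normal crossings along $\lambda_i$. The conductor in $\PP^2$, a cubic by adjunction, is therefore reduced. So there are three distinct lines $C_i$. Their images lie over the finitely many lines joining two nodes, again a contradiction.
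\end{proof}

\begin{dfn}
A component of $\Mor(B,X)$ is \emph{good} if its general member is free and it passes through two general points.
\end{dfn}

The next lemma is related to the classification of $a$-covers in \cite[Theorem 1.2]{Oka2}. We give a direct proof.

\begin{lem}\label{lem:nolift}
Let $M$ be good, and let $X'\to X$ be a dominant generically finite map of degree at least two, with $X'$ irreducible. For general $f\in M$, the pullback of $X'$ to the generic point of $B$ is irreducible. In particular, $f$ does not lift to $X'$.
\end{lem}
\begin{proof}
If the pullback is reducible, then $f$ lifts to a component of the cover parametrizing nonempty proper subsets of the fibers. All such components have degree at least two. It therefore suffices to exclude lifts, and we may take $X'$ smooth and projective.

Suppose that a family of lifts $f'$ dominates $M$. By generic smoothness, $H^0(f'^*T_{X'})\to H^0(f^*T_X)$ is surjective. Since $f$ is free, $f'^*T_{X'}=f^*T_X$. Thus the effective ramification divisor $R\sim K_{X'}+2H$ has degree zero on $f'$.

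The lifts pass through two general points of $X'$. Hence $h^0(R)=1$, $h^0(K_{X'}+H)=0$, and $h^0(\Omega^p_{X'})=0$ for $p>0$. Let $C$ be the intersection of two general members of $|H|$ on $X'$. The Koszul complex and Kawamata--Viehweg vanishing give
\[
\tfrac12R\cdot H^2=\chi(K_C)=\chi(K_{X'}+2H)-2\chi(K_{X'}+H)+\chi(K_{X'})=1-0-1=0 .
\]
By purity, the normalization of $X$ in $\mathbb{C}(X')$ is \'etale over $X^\circ$. A general member of $|H|$ is a smooth del Pezzo surface in $X^\circ$. It is simply connected and has connected preimage. So the degree is one, a contradiction.
\end{proof}

\section{Curves on Artin--Mumford double solids}\label{sec:curves}

\subsection{The dimension of non-ruled components}
Let $Z\subset\Mor(B,X,d)$ be a family of rank $r$, with $d>0$. We lift its members to $\tilde X$ when convenient. Lemmas \ref{lem:cliff}, \ref{lem:wp} and \ref{lem:surf} give
\begin{equation}\label{eq:basic}
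\sum_{i\le r}c(n_i)\le2d,\qquad\text{and}\qquad \sum_{i\le3}c(n_i)\le2d-E\cdot f\quad\text{if }r=3,
\end{equation}
where $f\in Z$ is general.

If $Z$ is not ruled, we have in addition
\begin{align}
c(n_1)&\le d&&\text{if }n_1\ge n_2+2,\label{eq:r1}\\
c(n_1)+c(n_2)&\le 3d/2&&\text{if }r=2,\label{eq:r2}\\
c(n_1)+c(n_2)&\le d&&\text{if }r=3\text{ and }n_2\ge n_3+2.\label{eq:r3}
\end{align}
To see this, apply Lemma \ref{lem:wp} to $Z$ or to the subfamilies of Lemma \ref{lem:gap}. The fibers of the swept variety are neither lines nor surfaces of type (c), since otherwise the unique line through $f(b)$ in the fiber would define a ruling of $f$. In \eqref{eq:r3}, the fibers cover a dense open subset of $X$ as the subfamily varies, so they are not of type (b) either.

We need one refinement.

\begin{lem}\label{lem:reduce}
Let $Z$ be non-ruled of rank three. If $j\ge1$ and $n_1-2j\ge\max(n_2,g+2)$, then
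\[
2d\ge c(n_1)+c(n_2)+c(n_3)+2j .
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:gap} to the gap between $n_1$ and $n_2$. Let $Z'$ be the fiber over a general $\theta\in\Theta$. Resolve the swept surfaces in a family over an open subset of $\Theta$, and let $S\to B\times\tilde X$ be the member over $\theta$. Its general fiber $\mathfrak f$ is rational by Lemma \ref{lem:wp}, and $k=H\cdot\mathfrak f\ge2$.

Let $\sigma\in Z'$ be general. Put $s=\sigma^2$ and $s'=s-2j$. Then $s\ge c(n_1)=n_1-1+g$, so
\[
s'\ge2g+1,\qquad s'+1-g\ge n_2 .
\]
Contract vertical curves disjoint from $\sigma$ to obtain a $\PP^1$-bundle $S_0$. Let $\sigma_0$ be the total transform of a section of $S_0$ of least self-intersection $-\tau$. Then $\sigma\equiv\sigma_0+\frac{s+\tau}2\mathfrak f$. Since $H$ is nef, $d\ge s+\tau$. If $\tau>s'$, then $2d\ge s+2j+3s'$, which proves the assertion.

Suppose that $\tau\le s'$. By Lemma \ref{lem:sections}, $S$ has a family of sections $\sigma'\equiv\sigma-j\mathfrak f$ passing through $n_2$ general points of $S$. Let $\cN$ be the double dual of the normal sheaf of $S\to B\times\tilde X$. It is a rank two bundle, and $K_{S/B}+2H-c_1(\cN)$ is effective.

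Consider the image of $T_\theta\Theta\to H^0(S,\cN)$. Its restriction to $\sigma$ is the normal part of $T_\sigma Z$, which has type $(n_2,n_3)$. This type is determined by the ranks of evaluation at up to $n_2$ general points of $S$, because $\sigma$ passes through that many general points. The same holds for $\sigma'$, so the restriction to $\sigma'$ also has type $(n_2,n_3)$. Lemma \ref{lem:cliff} now gives
\[
c(n_2)+c(n_3)\le(K_{S/B}+2H)\cdot\sigma'=2d-s-(2k-2)j\le 2d-c(n_1)-2j .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:nonruled}
Let $d\ge3g+2$, and let $M$ be a non-ruled component of $\Mor(B,X,d)$. Then $\dim M=e(d)$, and $M$ passes through at least $e(d)/3-1$ general points. Its general member is a very free embedding in $X^\circ$. In particular, $M$ is good.
\end{thm}
\begin{proof}
Put $m_i=n_i-1$. Then
\[
\mu:=m_1+m_2+m_3=\dim M-3\ge2d-3g\ge d+2 .
\]

Suppose that $M$ has rank at most two, so that $m_3=-1$. If $m_2\ge g$, then \eqref{eq:r2} gives $\mu\le3d/2-2g-1<2d-3g$. If $m_2<g$, then $m_1\ge d-g+4$, contrary to \eqref{eq:r1}. Thus $M$ has rank three.

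Suppose that $m_2\le g$. Then $m_1\ge g+4$. Lemma \ref{lem:reduce}, with $j=\lfloor(m_1-g-1)/2\rfloor$, gives
\[
2d\ge(m_1+g)+2m_2+2m_3+(m_1-g-2)=2\mu-2,
\]
a contradiction. Thus $m_2\ge g+1$.

If $m_2\ge m_3+2$, then \eqref{eq:r3} gives $\mu\le\frac32(m_1+m_2)\le\frac32(d-2g)$, again a contradiction. Hence $m_3\ge m_2-1\ge g$. Now \eqref{eq:basic} reads $\mu+3g\le2d-E\cdot f$. Therefore $\dim M=e(d)$, the general member misses the nodes, and $\sum c(n_i)=2d$.

Finally, Lemma \ref{lem:reduce} with $j=1$ excludes $n_1\ge n_2+2$. So $3n_3+3\ge e(d)\ge3g+7$, and $n_3\ge g+2$. The general member is very free by Lemma \ref{lem:cliff}, and hence is an embedding.
\end{proof}

\subsection{Ruled components and Reye congruences}
Let $\cU\subset\cO_F^{\oplus4}$ be the rank two bundle whose projectivization is the universal line. For $\gamma\colon B\to F$, we have $\delta=-\deg\gamma^*\cU$. The maps of degree $d$ ruled by $\gamma$ are the sections of $\PP(\gamma^*\cU)$ of self-intersection
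\[
s=2d-\delta .
\]
Since $\delta=H^2$ on this surface, Lemma \ref{lem:surf} shows that $\delta\ge4k$ if $\gamma$ has degree $k\ge1$ onto its image.

\begin{lem}\label{lem:Gamma}
Let $\Gamma$ be a family of maps $B\to F$ with $\dim\Gamma\ge3$. Then $\Gamma$ consists of covers, of some degree $k$, of a fixed rational curve, and
\[
\dim\Gamma\le\max(k+1,\,2k+1-g).
\]
Consequently, a ruled family does not pass through two general points. Every admissible component satisfies $\dim\Gamma\le g+2$ and $\delta\le3g$.
\end{lem}
\begin{proof}
The members of $\Gamma$ still move after their value at one point is fixed. By bend-and-break, the locus they sweep out is covered by rational curves. As $F^\pm$ is not uniruled, this locus is a rational curve. The dimension of $\Mor(B,\PP^1,k)$ is bounded by $h^0$ of a line bundle of degree $2k$, which gives the inequality.

The rulings of a family passing through two general points would form a family of dimension at least four dominating $F^+$ or $F^-$. This is therefore impossible.

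If $\Gamma$ is admissible and $\dim\Gamma\ge3$, then $4k\le\delta\le2g-1+2k$. So $k\le g-1$ and $\dim\Gamma\le g$. The last assertion follows.
\end{proof}

\begin{thm}\label{thm:ruled}
Let $d\ge3g+2$. The ruled components of $\Mor(B,X,d)$ are the loci $N_d(\Gamma)$ with $\Gamma$ admissible. They are pairwise distinct, and $\dim N_d(\Gamma)=2d+1-g-\delta(\Gamma)+\dim\Gamma$.
\end{thm}
\begin{proof}
\emph{Step 1: irreducibility and dimension.}
Let $\Gamma$ be admissible and let $\gamma\in\Gamma$. Then $s\ge3g+4$. Line subbundles of $\gamma^*\cU$ have nonpositive degree, so $\tau\le\delta<s$. By Lemma \ref{lem:sections}, the space of sections of self-intersection $s$ is nonempty and of pure dimension $s+1-g$. We claim that it is irreducible. Write its members as subbundles $L^{-1}\subset\gamma^*\cU$ with $\deg L=d$.

If $\gamma^*\cU$ is semistable and $\delta\le2g$, then $H^1(\gamma^*\cU\otimes L)=0$ for all $L$. The space is then open in a projective bundle over $\operatorname{Pic}^dB$.

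Otherwise there is an extension $0\to\cA\to\gamma^*\cU\to\cB\to0$ with $\deg\cA\ge\deg\cB$. Indeed, if $\delta>2g$, then $\dim\Gamma\ge3$ and the bundle is pulled back from $\PP^1$. The composite $L^{-1}\to\cB$ is nonzero, since $s>0$. The sections with $H^1(\cA\otimes L)=0$ form an open subset of an affine bundle over an open subset of $\operatorname{Sym}^{d+\deg\cB}B$. For the remaining sections, $\cA\otimes L$ is effective and special. Special divisors of given degree depend on at most $g-1$ parameters, and $\dim|\cB\otimes L|\le g-1$. These sections thus depend on at most $2g-1<s+1-g$ parameters, which proves the claim.

The space of pairs $(\gamma,f)$ is smooth over $\Gamma$, because the normal bundles are nonspecial. It is therefore irreducible of dimension $\dim\Gamma+s+1-g$.

Only finitely many maps are ruled by two given distinct morphisms. As $s+1-g>g+2$, we obtain the following.
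\begin{itemize}
\item[$(\ast)$] Given a family of maps $B\to F$ of dimension at most $g+2$, a general $f$ ruled by $\gamma$ is not ruled by any member of that family other than $\gamma$.
\end{itemize}
So $N_d(\Gamma)$ is irreducible of the stated dimension. By admissibility, this dimension is at least $e(d)$.

\emph{Step 2: every ruled component $M$ has this form.}
Choose a family of pairs $(\gamma,f)$ dominating $M$, with $\gamma$ in a component $\Gamma$. If $s\ge2g$, then $e(d)\le\dim M\le\dim\Gamma+s+1-g$. So $\Gamma$ is admissible and $M=N_d(\Gamma)$.

If $0\le s<2g$, use the bound $\dim\Gamma\le\delta/2+2$ from Lemma \ref{lem:Gamma}. Clifford's theorem gives
\[
\dim M\le\dim\Gamma+s/2+1\le d+3<e(d),
\]
which is impossible.

If $s<0$, then $\gamma$ determines $f$. Hence $\dim\Gamma\ge3$, and $f$ factors through the negative section over a fixed rational curve of $F$. So $M$ consists of covers of a fixed rational curve in $X$. If that curve is a line, $M$ lies in a larger family of covers of lines. If not, $\dim M\le d+1$. Both are impossible.

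\emph{Step 3: there are no inclusions.}
By Theorem \ref{thm:nonruled} and Step 1, no $N_d(\Gamma)$ lies in a non-ruled component. Suppose that $N_d(\Gamma)\subset N_d(\Gamma')$ for distinct admissible components, of degrees $\delta$ and $\delta'$. Let $(\gamma,f)$ be a general pair for $\Gamma$, and write $f$ as a limit of maps ruled by $\gamma_t\in\Gamma'$.

The handle of the stable limit of $\gamma_t$ rules $f$. Such handles depend on at most $\dim\Gamma'$ parameters, so by $(\ast)$ the handle is $\gamma$. Since $\gamma\notin\Gamma'$, the limit has a tail, and $\delta'\ge\delta+4$.

We claim that $\dim\Gamma'-\dim\Gamma<\delta'-\delta$. This is clear if $\dim\Gamma'\le2$. Otherwise the $\gamma_t$ are covers of a fixed rational curve, given by pairs of sections of line bundles. The limiting pair has a base divisor of some degree $j\ge1$, and $\delta'-\delta\ge4j$. Vanishing on that divisor imposes at most $2j$ conditions on the closure of $\Gamma'$. Removing it from nearby pairs gives maps near $\gamma$, which lie in $\Gamma$. Hence $\dim\Gamma\ge\dim\Gamma'-2j$, and the claim follows.

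The claim gives $\dim N_d(\Gamma)>\dim N_d(\Gamma')$, a contradiction.
\end{proof}

\begin{rem}
Nonconstant admissible components occur in infinitely many genera. Let $B\subset\Rey(W)$ be a smooth curve in the pullback of $|(\det\cU^\vee)^{\otimes m}|$. Adjunction gives $2g-2=m\delta$, so every component containing the natural map $B\to F^+$ is admissible.
\end{rem}

\begin{rem}\label{rem:sharp}
Let $B$ be hyperelliptic, and let $d$ be even with $4\le d<3g$. Double covers of very free rational curves of degree $d/2$ form a family of dimension $d+3>e(d)$. This family passes through two general points, so it lies in a non-ruled component of excess dimension.

For $g=1$ and $d=4$, double covers of very free conics are free and form a family of dimension $8=e(4)$. They give a non-ruled component containing no embedding.
\end{rem}

\subsection{Attaching and removing lines}
Let $M$ be a good component, and let $\mathcal K$ be one of $F^+$, $F^-$ and $\mathcal C$. Consider the stable maps with a free handle in $M$ and one tail in $\mathcal K$, all of whose components are free.

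This locus is irreducible. Indeed, the evaluation maps are smooth, so each of its components dominates both $M\times B$ and the universal curve over $\mathcal K$. Its fiber over a general member of $M$ is irreducible, by Lemma \ref{lem:nolift} applied to the Stein factorization of the evaluation map of $\mathcal K$.

The locus consists of smooth points of the stack of stable maps. Smoothing them therefore gives a single good component $M*\mathcal K$. We write $M*\zeta$ for $M*F^\zeta$. Its sign is $\zeta\cdot\sgn M$.

Attaching two lines at different points shows that the operations $*+$ and $*-$ commute. Attaching the reducible conics of Theorem \ref{thm:oka}(3), and smoothing the nodes in either order, gives $M*+*+=M*\mathcal C=M*-*-$. Thus
\begin{equation}\label{eq:relation}
M*\zeta*\zeta'\ \text{ depends only on $M$ and the product }\zeta\zeta'.
\end{equation}
Covers of degree $2g+1$ of a very free conic are very free. Attaching lines to them produces good components of both signs in every degree at least $4g+3$.

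\begin{lem}\label{lem:stable}
Two good components of the same degree and sign become equal after attaching sufficiently many lines of $F^+$.
\end{lem}
\begin{proof}
We use the irreducibility of $\Mor(B,G,a)$ for $a\gg0$ \cite[Theorem 4.28]{BDW}. Its general member $u$ misses the surface $\Rey(W)$ and so defines a map $\psi\rho^{-1}u\colon B\to X$.

Let $M$ be good of degree $d$, and let $f\in M$ be general. Choose $a\gg0$ with $(-1)^a=\sgn M$. By \eqref{eq:adj} and Lemma \ref{lem:sections}, $f$ has a free lift $\hat f\colon B\to\Sigma$ of $h$-degree $a$.

Let $\mathcal E=\rho^{-1}(\Rey(W))$. The class $K_{\Sigma/G}$ is a multiple of $\mathcal E$ and has degree $-1$ on the fibers of $\mathcal E\to\Rey(W)$. Hence $\mathcal E\sim3h-H$ over $X^\circ$. After a general deformation, $\hat f$ meets $\mathcal E$ transversally at $3a-d$ points, and the fibers through these points map to free lines of $F^+$.

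Write $\rho\hat f$ as a limit of general maps $u_t$. Their lifts converge to a stable map with handle $\hat f$ and tails contracted by $\rho$. By Lemma \ref{lem:tail}, the tails are exactly these $3a-d$ fibers, each with multiplicity one. Thus the component obtained from $M$ by attaching $3a-d$ lines of $F^+$ contains $\psi\rho^{-1}u$, for general $u$, as a smooth point. This description depends only on $a$.
\end{proof}

Let $\approx$ be the equivalence relation on good components generated by $N*+\approx N*-$, where $N$ is good.

\begin{thm}\label{thm:cancel}
Let $d\ge5g+7$, and let $M_1,M_2$ be good components of degree $d-1$. If $M_1*\zeta_1=M_2*\zeta_2$, then $M_1\approx M_2$.
\end{thm}
\begin{proof}
Put $M=M_1*\zeta_1$, and set
\[
n=2g+4,\qquad m=e(d)-3n\ge5 .
\]
By Lemma \ref{lem:Gamma}, the components $M$, $M_1$ and $M_2$ are not ruled. By Theorem \ref{thm:nonruled}, they pass through $n$ general points.

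\emph{Step 1: a surface with a connected boundary divisor.}
Fix general points $b_1,\dots,b_n\in B$. Let $\overline M$ be the normalization of the closure of $M$ in the space of stable maps from $B$ to $\tilde X$ with markings over the $b_i$. Let $P$ be a component of the fiber of evaluation over a general tuple $(p_1,\dots,p_n)$. It is a normal projective variety of dimension $m$.

Let $Q$ be the Quot scheme of invertible subsheaves of degree $-d$ in $\cO_B^{\oplus4}$. Composition with $\pi$ defines a rational map $\kappa\colon\overline M\dashrightarrow Q$. Consider a point with handle $f_0$ and tails of $H$-degree $k_b$ over the points $b$. The limit of $\kappa$ along any arc through this point is
\[
f_0^*\cO(-H)\otimes\cO_B\Bigl(-\sum k_b\,b\Bigr)\subset\cO_B^{\oplus4}.
\]
By Zariski's main theorem, $\kappa$ is a morphism. It is generically finite on $P$.

The scheme $Q$ is the bundle of lines in $\mathcal V^{\oplus4}$ over $\operatorname{Pic}^dB$, where $\mathcal V$ is the direct image of the Poincar\'e bundle trivialized along $b_1$. The bundle $\mathcal V^\vee$ is ample \cite[Chapter VII, (2.2)]{ACGH}. Hence, for a linear form $z$ not vanishing at $\pi(p_1)$, the divisor $\{z(b_1)=0\}\subset Q$ is ample. Its preimage $D\subset P$ is the locus of maps with a tail over $b_1$.

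Let $T\subset P$ be the preimage of a general linear section of $Q$ of codimension $m-2$. By Bertini's theorem, $T$ is an irreducible normal surface. The set $D\cap T$ supports a nef and big divisor, so it is connected. Moreover, $T$ misses any prescribed locus whose image under $\kappa$ has dimension at most $m-3$. We call such loci \emph{negligible}.

\emph{Step 2: the handles occurring on $T$.}
For $\xi\in P$, let $f_0$ be its handle and $d_0=H\cdot f_0$. Let $k_i$ be the $H$-degree of the tail over $b_i$. Let $\alpha_0,\alpha_1,\alpha_2$ count the indices with $k_i=0$, $k_i=1$ and $k_i\ge2$ respectively. The effective divisor
\[
U=\sum k_b\,b-\sum\min(k_i,2)\,b_i
\]
has degree $u=d-d_0-\alpha_1-2\alpha_2$.

Suppose that $f_0$, viewed as a map to $X$, belongs to a family $Z$ chosen independently of the $p_i$. Put $\varepsilon=\dim Z-e(d_0)$. If $k_i=0$, then $p_i=f_0(b_i)$. If $k_i=1$, then $p_i$ lies on one of the finitely many free lines through $f_0(b_i)$. The data $(f_0,p_1,\dots,p_n,U)$ thus depend on at most $\dim Z+\alpha_1+3\alpha_2+u$ parameters. For general $p_i$, the image under $\kappa$ of the corresponding locus has dimension at most
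\begin{equation}\label{eq:count}
\dim Z-3\alpha_0-2\alpha_1+u=m-(u+\alpha_1+\alpha_2-\varepsilon).
\end{equation}

Before choosing the $b_i$, stratify the spaces $\Mor(B,X,d_0)$, for $d_0\le d$, into finitely many families. Arrange that, on each family of nonconstant maps, both $E\cdot f_0$ and the property of being very free in $\tilde X$ are constant. A stratum $Z$ which occurs satisfies $n_3\ge\alpha_0$. There are three cases.

\begin{enumerate}[(i)]
\item Suppose that $n_1\le g+1$, which includes the case $d_0=0$. By \eqref{eq:basic}, $\dim Z\le d_0+3$. So \eqref{eq:count} is at most $d+3-2n$. This is at most $m-3$, because $d\ge5g+7$.

\item Suppose that $n_1\ge g+2$ and $\alpha_0\le g+1$. By \eqref{eq:basic},
\[
\varepsilon\le2g-2\max(\alpha_0-1,0).
\]
As $\alpha_1+\alpha_2=2g+4-\alpha_0$, the bound \eqref{eq:count} is again at most $m-3$.

\item Suppose that $\alpha_0\ge g+2$. Then $f_0$ is very free in $\tilde X$, and \eqref{eq:basic} gives $\varepsilon\le-E\cdot f_0$.
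\end{enumerate}

Only case (iii) occurs on $T$. Consequently, every $\xi\in T$ satisfies
\[
w(\xi):=u+\alpha_1+\alpha_2+E\cdot f_0\le2 .
\]
The same count shows that any further condition of codimension at least $3-w(\xi)$ on the data is negligible.

\emph{Step 3: the points of $D\cap T$.}
Let $\xi\in D\cap T$. If $w(\xi)=1$, then the handle misses $E$, the only tail lies over $b_1$, and $k_1\le2$.

Suppose that $w(\xi)=2$. Then the data are general. Thus $U$ is empty or a general point, all $k_i$ are at most two, and $f_0(b_i)\notin E$ for all $i$. There are three kinds of tails.
\begin{itemize}
\item A tail of $H$-degree one contains a general point of $X$, so it is a free line.
\item A tail of $H$-degree two joins two general points, so it cannot be supported on lines. It therefore contains a very free conic $C\subset\tilde X$. Since $-K_{\tilde X}\cdot C=4-E\cdot C\ge4$, this conic misses $E$ and is the whole tail.
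\item A tail of $H$-degree zero lies in $E$. By Lemma \ref{lem:tail}, it is a single ruling, on which $T_{\tilde X}$ restricts to $\cO(2)\oplus\cO\oplus\cO(-1)$.
\end{itemize}

Let $\xi^-$ be obtained from $\xi$ by deleting the tail over $b_1$ and forgetting the markings. For either value of $w(\xi)$, the map $\xi^-$ has $E$-degree zero, and the pullback of $T_{\tilde X}$ has $H^1=0$. Its smoothings therefore belong to a unique component $M(\xi)$ of $\Mor(B,X,d-k_1)$. This component is good, because its general member misses the nodes and it passes through $g+2$ general points.

Define an $\approx$-class in degree $d-1$ by
\[
\chi(\xi)=
\begin{cases}
[M(\xi)]&\text{if }k_1=1,\\
[M(\xi)*+]=[M(\xi)*-]&\text{if }k_1=2.
\end{cases}
\]

\emph{Step 4: $\chi$ is constant.}
Consider a specialization $\xi_t\to\xi$ along a curve in $D\cap T$. If $k_1$ does not change, then $\xi_t^-\to\xi^-$, since $f_0(b_1)\notin E$. Hence $M(\xi_t)=M(\xi)$.

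Otherwise $k_1$ jumps from one to two. The tail of $\xi$ over $b_1$ then contains a line $\ell$ through $p_1$, so $w(\xi)=1$ by Step 3. The limit of $\xi_t^-$ consists of $f_0$ and a tail whose image in $X$ is a line $\ell'$. This line contains $f_0(b_1)$ and meets $\ell$.

If $\ell'$ is not free, the pair $(f_0(b_1),p_1)$ lies in a fixed subset of $X^2$ of dimension at most four. Indeed, there is one parameter for $\ell'$, there are two for the two points on it, there are finitely many choices for the free line $\ell$, and there is one parameter for $p_1\in\ell$. Evaluation at $b_1$ is smooth on the space of free maps, so this is a condition of codimension two on the data. It is negligible.

Hence $\ell'$ is free. Then $M(\xi_t)=M(\xi)*\zeta$ for some $\zeta$, and $\chi(\xi_t)=\chi(\xi)$. As $D\cap T$ is connected, $\chi$ is constant.

\emph{Step 5: both $M_1$ and $M_2$ occur.}
For $i=1,2$, attach a free line of $F^{\zeta_i}$ at $b_1$ to a general member of $M_i$, and place the first marking on that line. These maps form a divisor in $\overline M$. It dominates $\tilde X^n$, because $M_i$ passes through $n$ general points. It therefore dominates the Stein factorization of $\overline M\to\tilde X^n$, which is irreducible.

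Consequently these maps form a locus of dimension $m-1$ in $P$. The morphism $\kappa$ is generically finite on this locus, so the locus meets $T$. Thus $\chi$ takes both values $[M_1]$ and $[M_2]$, and $M_1\approx M_2$.
\end{proof}

\begin{thm}\label{thm:two}
For $d\ge5g+7$, the space $\Mor(B,X,d)$ has exactly two non-ruled components $R_d^+$ and $R_d^-$, distinguished by their signs.
\end{thm}
\begin{proof}
In this range, the non-ruled components are exactly the good ones. By \eqref{eq:relation}, the pair $\{N*+,N*-\}$ depends only on the $\approx$-class of $N$. By Theorem \ref{thm:cancel}, two such pairs in degree at least $5g+7$ are either disjoint or equal. So every $\approx$-class in these degrees is a single component or one such pair.

Let $M_1,M_2$ be good of the same degree, at least $5g+7$. If $M_1*\zeta_1\approx M_2*\zeta_2$, it follows that $M_1*\zeta_1=M_2*\zeta$ for some $\zeta$. Then $M_1\approx M_2$ by Theorem \ref{thm:cancel}. Comparing signs gives Theorem \ref{thm:introcancel}.

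Now take any two good components of degree $d$. Attach one line to each so that their signs agree, and apply Lemma \ref{lem:stable}. Removing the lines one at a time, as in the preceding paragraph, shows that the two components are equivalent. Thus there are at most two good components. We have seen that both signs occur.
\end{proof}

\begin{cor}\label{cor:four}
Let $d\ge5g+7$. If $g\le1$, or if $B$ is general of genus $g\ge2$, then $\Mor(B,X,d)$ has exactly four components. They are $R_d^\pm$ and the two families of covers of lines, which have dimension $2d+3-g$.
\end{cor}
\begin{proof}
A nonconstant admissible component has $4\le\delta\le3g$, which settles the case $g\le1$.

Let $B$ be general of genus $g\ge2$. Curves of geometric genus $g$ on an Enriques surface move in families of dimension at most $g<3g-3$. Also, $B$ is not a multiple cover of an irrational curve. So every nonconstant $\gamma$ with $\delta\le3g$ is a cover, of some degree $k$, of a rational curve in $F$. Brill--Noether theory gives $2k\ge g+2$ and $\dim\Gamma=2k+1-g$. Admissibility would give $4k\le2k+g-1$, a contradiction.
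\end{proof}

\begin{cor}\label{cor:GMC}
For every $B$ and every $d\ge5g+7$, the Manin components of $\Mor(B,X,d)$ are $R_d^+$ and $R_d^-$.
\end{cor}
\begin{proof}
A ruled component lifts to the universal line over $F^+$ or $F^-$. On its smooth model over $\Rey(W)$, the divisor $K+2H$ is the pullback of the ample class $K_{\Rey(W)}+\det\cU^\vee$. This cover of $X$ has $a=1$ and Iitaka dimension two, so it is breaking. Hence the ruled components are accumulating.

Suppose that the general member of $R_d^\pm$ lifts along a thin $B$-morphism $\cY\to B\times X$. Then this morphism is dominant, and for general $b$ the fiber $\cY_b$ is irreducible of degree at least two over $X$.

By Theorem \ref{thm:two}, $R_d^\pm=N*\mathcal C$ for a good component $N$ of degree $d-2$ and sign $\pm$. Specialize to a member of $N$ with a general conic attached at $b$. The stable limit of the lifts contains a lift of this conic to $\cY_b$. This contradicts Lemma \ref{lem:nolift}, applied to the very free conics with domain $\PP^1$.
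\end{proof}

\begin{rem}
The count also holds when $B$ varies. For $d\ge5g+7$, the very free maps of a given sign form a stack which is smooth over the stack of smooth curves of genus $g$. Its fibers are nonempty and irreducible. Hence the space of genus $g$ stable maps of degree $d$ with smooth domain has exactly two components whose general member is very free, each of dimension $2d$. Every map outside them is ruled.
\end{rem}

\end{document}
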